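\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\newcommand{\sub}[2]{\par\bigskip #1 {\bf #2}}
\newcommand{\stmt}[2]{\par\medskip{\bf #1} {\em #2}\par\medskip}
\newcommand{\pf}{{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\BGI}{BG$_{\rm I}$}
\newcommand{\BGII}{BG$_{\rm II}$}

\begin{document}
\sloppy

\centerline{\Large\bf Openness of controlled connectivity:}
\smallskip
\centerline{\Large\bf A short proof without curvature}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This note gives a short proof of the Openness Theorem of Bieri and Geoghegan
[\BGI, Theorem B]. Precise statements, the plan of the proof and its sources
are collected in \S2.

Suppose that a group $G$ of type $F_n$ acts by isometries on a proper metric
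space $M$. The universal cover $X$ of a $K(G,1)$-complex with finite
$n$-skeleton can be viewed as lying over $M$ by means of an equivariant map.
The action is called controlled $(n-1)$-connected, or $CC^{n-1}$, if the
spheres of dimension less than $n$ which lie over a given ball of $M$ can all
be filled in over one larger ball. Bieri and Geoghegan proved:
\begin{itemize}
\item If $M$ is CAT(0), then every action sufficiently near a cocompact
$CC^{n-1}$ action is again cocompact and $CC^{n-1}$.
\end{itemize}
Their proof develops a theory of sheaves of maps in order to construct a
self-map of $X^n$ which pushes towards a point of $M$. It then uses CAT(0)
geometry to follow the estimates through a perturbation of the action.

We use neither sheaves nor self-maps. The theorem follows from a single
observation:
\begin{itemize}
\item There is a constant $C$, valid for all nearby actions, such that a lift
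to $X^n$ with error $C+1$ of a map from an $n$-dimensional polyhedron to $M$
can be changed, by a bounded move, into a lift with error $C$. See Theorem B.
\end{itemize}
This allows homotopies in $M$ to be lifted step by step without accumulation
of error, and it remains only to lift a contraction of $M$. Geodesics play no
part, so the simpler argument also proves more:
\begin{itemize}
\item The Openness Theorem holds for every contractible proper metric space
$M$. See Theorem A.
\end{itemize}
The proof is self-contained apart from elementary facts about CW complexes.

\section{Outline and Main Results}

2.1 {\bf The property $CC^{n-1}$.} Throughout, $n\ge0$ is an integer, $G$ is
a group of type $F_n$, and $I=[0,1]$. We fix a contractible CW complex $X$ on
which $G$ acts, permuting the cells freely, such that the $n$-skeleton
\[
Y:=X^n
\]
has finitely many orbits of cells. We also fix a contractible metric space
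$(M,d)$ whose closed balls $B_r(b)$ are compact, a point $a\in M$, and a
contraction
\[
\kappa:M\times I\to M,\qquad \kappa(b,0)=b,\quad \kappa(b,1)=a .
\]
An {\em action} is an element of ${\cal A}:=\Hom(G,\Isom(M))$, where $G$ is
discrete and the function spaces carry their compact-open topologies. Maps are
continuous, and for two maps $q,q'$ into $M$ we write
$d(q,q'):=\sup_z d(q(z),q'(z))$.

A {\em control function} for $\rho\in{\cal A}$ is a map $h:X\to M$ with
$h(gx)=\rho(g)h(x)$. Write $X_{(a,r)}$ for the union of all subcomplexes which
$h$ sends into $B_r(a)$. Following [\BGI, \S2.2], call $\rho$ $CC^{n-1}$ if to
each $r\ge0$ there is a {\em lag} $\lambda\ge0$ such that, for $-1\le p<n$,
all maps $S^p\to X_{(a,r)}$ extend to maps $B^{p+1}\to X_{(a,r+\lambda)}$. For
$p=-1$ this asks that $X_{(a,r+\lambda)}$ be non-empty.

By cellular approximation the condition involves only the $n$-skeleta of the
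complexes $X_{(a,r)}$. Two control functions for $\rho$ are a bounded distance
apart on $Y$, since $G\backslash Y$ is compact. Hence the condition depends
neither on $h$ nor, by the triangle inequality, on $a$.\footnote{It does not
depend on $X$ either [\BGI, Theorem 3.3]. We do not need this, because the
proof below works for every $X$.}

\sub{2.2}{The Openness Theorem.} Our goal is

\stmt{Theorem A.}{For a group $G$ of type $F_n$ and a contractible proper
metric space $M$, the actions which are both cocompact and $CC^{n-1}$ form an
open subset of $\Hom(G,\Isom(M))$.}

CAT(0) spaces are contractible [BrHa 99, II.1.5], so this contains Theorem B
of [\BGI]. No discreteness is assumed, and when $n=0$ the group $G$ is
arbitrary.

\sub{2.3}{Approximate lifts.} In \S3.2 we choose control functions $h_\rho$
which vary continuously with $\rho$. Given a finite subcomplex $K$ of $Y$, we
say that two maps $f,f':P\to Y$ are {\em $K$-close} if for each $z\in P$ some
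translate $gK$ contains both $f(z)$ and $f'(z)$. This notion makes no
reference to an action on $M$.

\stmt{Theorem B.}{Let $\rho$ be cocompact and $CC^{n-1}$. Then there are a
number $C\ge0$, a finite subcomplex $K\subseteq Y$ with $GK=Y$, and a
neighbourhood $N$ of $\rho$, with the following property. Let $\rho'\in N$,
let $P$ be a compact polyhedron of dimension at most $n$, and let $f:P\to Y$
and $q:P\to M$ satisfy
\[
d(h_{\rho'}f,\,q)\le C+1 .
\]
Then $f$ is $K$-close to a map $f':P\to Y$ with $d(h_{\rho'}f',\,q)\le C$.}

Theorem B is proved in \S4, and Theorem A is deduced from it in \S5.

\sub{2.4}{Remark on the proof.} The hypothesis $CC^{n-1}$ is used once, and
only for $\rho$. It lets us span, equivariantly, a singular simplex of bounded
size over $M$ on each tuple of vertices of bounded size over $M$ (\S3.3). To
improve the lift $f$ we triangulate $P$ finely, correct $f$ at the vertices
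using cocompactness, and fill in with these simplices.

Because the triangulation is fine, the new error $C$ does not depend on the
old error. So $C$ can be fixed first. After that, an error of $C+1$ can be
corrected using only finitely many orbits of simplices, and a small
perturbation of $\rho$ hardly changes the sizes of these.

\sub{2.5}{Connections with earlier work.} The original proof occupies
\S\S4--7 of [\BGI]; see also the memoir [BG 03]. A second proof, which its
authors regard as technically simpler, combines Theorems G and H of [\BGII].
It passes through the boundary at infinity and still rests on sheaves and
finitary contractions. It also needs $M$ to be almost geodesically complete,
which was later shown to hold for all non-compact cocompact proper CAT(0)
spaces [GO 07]. In the homological theory of [BG 16] and [BG 17], sheaves give
way to the simpler ``volleys''; one still constructs endomorphisms which push
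towards boundary points of a CAT(0) space. Bieri and Geoghegan refer to
[Fa 99] for analogous results on Lie groups; I have not compared its method
with the one used here.

Three ideas below are taken from [\BGI], although none of its results is used
in the proof. The control functions of \S3.2 are those of its Proposition 7.2,
with $\kappa$ in place of geodesics. Moving each vertex by one of finitely
many steps, which need not be chosen equivariantly, is the idea of its Theorem
6.1. Filling a sphere anywhere and then dragging the filling back is the plan
of its Theorem 5.6, and goes back to [BRe 88] and [Re 88].

The other devices are classical. Extending a map from the vertices of a fine
triangulation, with control on diameters, is familiar from Lefschetz's partial
realizations and from Vietoris-type theorems such as [Sm 57]. Simplices
indexed by tuples of group elements are used to prove openness of
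$\Sigma$-invariants in [BHQ 24]. Approximate homotopy lifting comes from
[CD 77], and the map $\Lambda$ of \S3.1 is an equivariant equiconnecting map
in the sense of [Du 65]. What I believe to be new is Theorem B, its use in
place of a pushing map, and the resulting removal of the curvature hypothesis.

\section{Three Equivariant Constructions}

3.1 {\bf Paths in $X$.} If $A$ is a finite subcomplex of $X$ then $gA$ meets
$A$ for only finitely many $g\in G$, because subcomplexes which meet have a
common vertex and $G$ acts freely on vertices. Take such an $A$ with $GA=Y$,
and let $F$ be the union of the translates of $A$ which meet $A$. The other
translates form a closed set disjoint from $A$, so $A$ lies in the interior of
$F$ in $Y$. Thus {\em $F$ is a finite subcomplex of $Y$, and the translates of
its interior cover $Y$.} We keep this $F$ from now on.

\stmt{Proposition 3.1.}{There is a map $\Lambda:Y\times Y\times I\to X$ with
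$\Lambda(x,y,0)=x$, $\Lambda(x,y,1)=y$ and
$\Lambda(gx,gy,t)=g\Lambda(x,y,t)$.}

\pf As $Y$ is locally compact, $Y\times Y$ is a CW complex, and the diagonal
action permutes its cells freely. Build a homotopy between the two projections
skeleton by skeleton: extend it over one cell of each orbit, which is possible
since $X$ is contractible, and translate. \eop

\sub{3.2}{Control functions.} The contraction $\kappa$ provides control
functions for all actions at once.

\stmt{Proposition 3.2.}{There are control functions $h_\rho$, for
$\rho\in{\cal A}$, such that $h_\rho(X^0)=\rho(G)a$ and such that
$(\rho,x)\mapsto h_\rho(x)$ is continuous on ${\cal A}\times K$ for every
finite subcomplex $K$ of $X$.}

\pf Choose one closed cell $\sigma$ in each orbit, with characteristic map
$\chi:B^k\to\sigma$. If $k=0$ put $h_\rho(\sigma):=a$. If $k>0$ put,
inductively,
\[
h_\rho\bigl(\chi((1-t)u)\bigr):=\kappa\bigl(h_\rho(\chi(u)),t\bigr),
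\qquad u\in S^{k-1},\ t\in I .
\]
On $g\sigma$ put $h_\rho(gx):=\rho(g)h_\rho(x)$.

By induction on $k$ the right hand side of the displayed formula is continuous
in $(\rho,u,t)$. Since $S^{k-1}\times I$ is compact, the surjection
${\cal A}\times S^{k-1}\times I\to{\cal A}\times\sigma$ is a closed map, so
$h_\rho(x)$ is continuous on ${\cal A}\times\sigma$. It is continuous on
${\cal A}\times g\sigma$ because $(\rho,b)\mapsto\rho(g)b$ is continuous.
Finally, $K$ is a finite union of closed cells. \eop

\sub{3.3}{Spanning simplices.} From now on $\rho$ is a fixed cocompact
$CC^{n-1}$ action and $h:=h_\rho$. Choose $R$ so large that
\begin{equation}\tag{3.1}
h(F)\subseteq B_R(a),\qquad\text{and}\qquad
d(b,\rho(G)a)<R\ \text{ for all } b\in M .
\end{equation}
Call a tuple $(v_0,\dots,v_k)$ of vertices of $X$ {\em small} if $0\le k\le n$
and $d(h(v_i),h(v_j))\le 2R+5$ for all $i,j$. Repetitions are allowed. The
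group $G$ permutes the small tuples freely.

\stmt{Proposition 3.3.}{There are a number $E$ and maps
$[v_0,\dots,v_k]:\Delta^k\to Y$, one for each small tuple, such that
\begin{enumerate}
\item[\rm(i)] $[v_0]$ has value $v_0$, and for $k>0$ the $i$-th face of
$[v_0,\dots,v_k]$ is $[v_0,\dots,\widehat{v_i},\dots,v_k]$;
\item[\rm(ii)] $[gv_0,\dots,gv_k]=g[v_0,\dots,v_k]$ for all $g\in G$;
\item[\rm(iii)] the image of $h\circ[v_0,\dots,v_k]$ has diameter at most $E$.
\end{enumerate}}

\pf We use induction on $k$, starting with the diameter bound $E_0=0$. Let
$1\le k\le n$, and suppose the simplices of lower dimension have been defined,
with bound $E_{k-1}$. By (3.1), in each orbit of small $(k+1)$-tuples we can
choose a representative with $h(v_0)\in B_R(a)$. By (i) its faces fit together
to give a map $f:\partial\Delta^k\to Y$. Each face contains some $v_j$, so the
image of $hf$ is within $R+(2R+5)+E_{k-1}$ of $a$. Every point of $Y$ lies in
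a subcomplex $gF$, and $\diam h(gF)\le2R$. Hence $f$ maps into $X_{(a,r)}$,
where
\[
r:=5R+5+E_{k-1}
\]
is the same for all orbits. Let $\lambda$ be a lag for $r$. Then $f$ extends
to a map $\Delta^k\to X_{(a,r+\lambda)}$, and by cellular approximation the
extension can be taken to have its image in $Y$ as well. Let
$[v_0,\dots,v_k]$ be this extension, and use (ii) as the definition on the
rest of the orbit. Since $\rho$ acts by isometries, (iii) holds with
$E_k:=2(r+\lambda)\ge E_{k-1}$. Put $E:=E_n$. \eop

\section{Improving an Approximate Lift}

4.1 {\bf The choice of $C$, $K$ and $N$.} With $R$ and $E$ as in \S3.3, put
\[
C:=E+R+4 .
\]
By (3.1) the open $R$-balls about the points of $h(X^0)=\rho(G)a$ cover $M$.
As $M$ is proper, there is a finite set $W$ of vertices such that
\begin{equation}\tag{4.1}
\text{every point of } B_{R+C+2}(a)\text{ is within } R\text{ of } h(W).
\end{equation}
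Let $T$ be the finite set $\{g\in G\mid gF\cap F\ne\emptyset\}$. Only finitely
many small tuples have all their entries in $TW$. Let $K$ be a finite
subcomplex of $Y$ which contains $F$ and the images of the simplices spanned
by these tuples. In particular $W\subseteq TW\subseteq K$ and $GK=Y$. Finally,
put
\[
N:=\{\rho'\in{\cal A}\mid d(h_{\rho'}(x),h(x))<1\ \text{ for all } x\in K\}.
\]
This is a neighbourhood of $\rho$, by Proposition 3.2 and the compactness
of $K$.

\sub{4.2}{Proof of Theorem B.} Let $\rho'$, $P$, $f$ and $q$ be as in the
theorem, and write $h':=h_{\rho'}$. By the Lebesgue number lemma we can
triangulate $P$ so finely that, for every simplex $\sigma$,
\[
\diam q(\sigma)\le1\qquad\text{and}\qquad
f(\sigma)\text{ lies in a translate of } F .
\]
Order the vertices of $P$ linearly.

\medskip
{\em The vertices.} For each vertex $u$ of $P$ choose $g_u\in G$ with
$f(u)\in g_uF$. The point $\rho'(g_u)^{-1}q(u)$ is within $C+1$ of the point
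$h'(g_u^{-1}f(u))\in h'(F)\subseteq B_{R+1}(a)$. So by (4.1) it is within $R$
of $h(w_u)$ for some $w_u\in W$, and hence within $R+1$ of $h'(w_u)$. Define
$f'(u):=g_uw_u$. Applying the isometry $\rho'(g_u)$ we get
\begin{equation}\tag{4.2}
d(h'f'(u),q(u))\le R+1 .
\end{equation}

{\em The simplices.} Let $\sigma$ be a simplex of $P$ with vertices
$u_0<\dots<u_k$. Choose $g$ with $f(\sigma)\subseteq gF$, and put
$v_i:=g^{-1}f'(u_i)$. Both $gF$ and $g_{u_i}F$ contain $f(u_i)$, so
$g^{-1}g_{u_i}\in T$, and therefore $v_i\in TW\subseteq K$. By (4.2),
\[
d(h'(v_i),h'(v_j))=d(h'f'(u_i),h'f'(u_j))\le2(R+1)+1 .
\]
As $h$ and $h'$ are within $1$ of each other on $K$, it follows that
$d(h(v_i),h(v_j))\le2R+5$. Thus $(v_0,\dots,v_k)$ is small, and so is its
$g$-translate. Identifying $\sigma$ with $\Delta^k$ by the order of its
vertices, we may define
\[
f'|\sigma:=[f'(u_0),\dots,f'(u_k)]=g[v_0,\dots,v_k].
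\]
The middle term does not involve $g$, and by Proposition 3.3(i) these maps
agree on common faces. So they define a map $f':P\to Y$. Both $f(\sigma)$ and
$f'(\sigma)$ lie in $gK$, hence $f$ and $f'$ are $K$-close.

\medskip
{\em The error.} The image $S$ of $[v_0,\dots,v_k]$ lies in $K$, so
\[
\diam h'f'(\sigma)=\diam h'(S)\le\diam h(S)+2\le E+2 .
\]
Therefore, for $z\in\sigma$,
\begin{align*}
d(h'f'(z),q(z))
&\le d(h'f'(z),h'f'(u_0))+d(h'f'(u_0),q(u_0))+d(q(u_0),q(z))\\
&\le (E+2)+(R+1)+1=C .
\end{align*}
This proves Theorem B. \eop

\section{Completion of the Proof of Theorem A}

Let $C$, $K$ and $N$ be as in Theorem B. Fix $\rho'\in N$ and write
$h':=h_{\rho'}$. We show that $\rho'$ is cocompact and $CC^{n-1}$. The
subcomplexes of \S2.1 formed with $h'$ are denoted by $X'_{(a,r)}$.

\sub{5.1}{Lifting homotopies.} Repeated use of Theorem B gives

\stmt{Proposition 5.1.}{Let $P$ be a compact polyhedron of dimension at most
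$n$, let $f_0:P\to Y$ be a map, and let $q_t:P\to M$, $t\in I$, be a homotopy
with $q_0=h'f_0$. Then there are numbers $0=t_0<\dots<t_m=1$ and maps
$f_1,\dots,f_m:P\to Y$ such that $f_i$ is $K$-close to $f_{i-1}$ and
$d(h'f_i,q_{t_i})\le C$, for $1\le i\le m$.}

\pf By uniform continuity we can choose the $t_i$ with
$d(q_{t_{i-1}},q_{t_i})\le1$. If $d(h'f_{i-1},q_{t_{i-1}})\le C$ then
$d(h'f_{i-1},q_{t_i})\le C+1$, and Theorem B supplies $f_i$. \eop

\sub{5.2}{Cocompactness.} Let $b\in M$. Apply Proposition 5.1, with $P$ a
point, to a path from a point of $h'(Y)$ to $b$. It shows that $b$ is within
$C$ of $h'(Y)=\rho'(G)h'(K)$. So the translates of the closed
$C$-neighbourhood of $h'(K)$ cover $M$. This neighbourhood is compact since
$M$ is proper. Hence $\rho'$ is cocompact.

\sub{5.3}{Controlled connectivity.} Let $L$ be a finite subcomplex of $X$
containing $\Lambda(K\times K\times I)$; note that $K\subseteq L$. Given
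$r\ge0$, choose $s\ge r$ so that the compact set $\kappa(B_r(a)\times I)$ lies
in $B_s(a)$. Put
\[
Z:=X'_{(a,\;s+C+\diam h'(L))} .
\]
Since $\rho'$ acts by isometries,
\begin{equation}\tag{5.1}
gL\subseteq Z\quad\text{whenever } h'(gL)\text{ meets } B_{s+C}(a).
\end{equation}
The complex $Z$ is non-empty, because $h'$ sends some vertex to $a$. It
remains to show that every map $f:S^p\to X'_{(a,r)}$ with $0\le p<n$ is
null-homotopic in $Z$.

After a homotopy in $X'_{(a,r)}\subseteq Z$ we may assume that $f$ is
cellular. As $X$ is contractible and $p+1\le n$, it then extends to a map
$f_0:B^{p+1}\to Y$. Apply Proposition 5.1 to the homotopy
$q_t(z):=\kappa(h'f_0(z),t)$. We have $q_t(S^p)\subseteq B_s(a)$ for all $t$,
and $q_1$ is constant with value $a$. So the resulting maps satisfy
\[
h'f_i(S^p)\subseteq B_{s+C}(a)\ \text{ for all } i,
\qquad\text{and}\qquad h'f_m(B^{p+1})\subseteq B_C(a).
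\]
For $z\in S^p$ the points $f_{i-1}(z)$ and $f_i(z)$ lie in a common translate
$gK$. The path $t\mapsto\Lambda(f_{i-1}(z),f_i(z),t)$ therefore lies in $gL$,
and so in $Z$ by (5.1). These paths form a homotopy in $Z$ from $f_{i-1}|S^p$
to $f_i|S^p$. Thus $f$ is homotopic in $Z$ to $f_m|S^p$. Each point of
$f_m(B^{p+1})$ lies in a translate of $L$, so (5.1) also gives
$f_m(B^{p+1})\subseteq Z$. Hence $f$ is null-homotopic in $Z$.

As $Z$ does not depend on $f$, the action $\rho'$ is $CC^{n-1}$. This proves
Theorem A. \eop

{\bf Remark 5.2.} When $M$ is CAT(0), one lag serves for all centres, all
radii and all actions near $\rho$. Indeed, given a centre $b$, keep $h'$ and
run \S5.3 with $b$ in place of $a$ and with the geodesic contraction to $b$ in
place of $\kappa$. This contraction preserves the balls about $b$, so we may
take $s=r$; and $Z$ is non-empty by \S5.2 and (5.1). If $N$ is shrunk so that
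$h'$ is within $1$ of $h$ on $L$, then $C+\diam h(L)+2$ is a lag. In
particular we obtain the ``uniform'' statement of the Openness Theorem,
[\BGI, Theorem 7.7].

\medskip
{\bf Remark 5.3.} Remark 7.8 of [\BGI] asks how far openness of cocompactness
extends to geodesic spaces which are not CAT(0). It holds for every group and
every path connected proper metric space. To see this take $n=0$, and define
$h_\rho$ on $Y=X^0$ only, which requires no contraction. Proposition 3.3 is
then trivial, \S4 and \S5.1 do not use $\kappa$, and \S5.2 uses only paths.
This case is close in spirit to the stability of uniform lattices, for which
see [We 60] and [GL 18].

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{5.5em}\setlength{\labelwidth}{5em}
\setlength{\labelsep}{.5em}\setlength{\itemsep}{0pt}}

\item[\BGI] R. Bieri and R. Geoghegan, Connectivity properties of group
actions on non-positively curved spaces I: Controlled connectivity and
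openness results, arXiv:math/9811007.

\item[\BGII] R. Bieri and R. Geoghegan, Connectivity properties of group
actions on non-positively curved spaces II: The geometric invariants,
arXiv:math/9811008.

\item[BG 03] R. Bieri and R. Geoghegan, Connectivity properties of group
actions on non-positively curved spaces, {\em Mem. Amer. Math. Soc.}
{\bf 161} (2003), no. 765.

\item[BG 16] R. Bieri and R. Geoghegan, Limit sets for modules over groups on
CAT(0) spaces: from the Euclidean to the hyperbolic, {\em Proc. London Math.
Soc.} (3) {\bf 112} (2016); arXiv:1306.3403.

\item[BG 17] R. Bieri and R. Geoghegan, Higher horospherical limit sets for
$G$-modules over CAT(0) spaces, arXiv:1712.05480.

\item[BRe 88] R. Bieri and B. Renz, Valuations on free resolutions and higher
geometric invariants of groups, {\em Comment. Math. Helv.} {\bf 63} (1988),
464--497.

\item[BrHa 99] M. Bridson and A. Haefliger, {\em Metric spaces of non-positive
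curvature}, Springer, Berlin, 1999.

\item[BHQ 24] K.-U. Bux, E. Hartmann and J.P. Quintanilha, Geometric
invariants of locally compact groups: the homotopical perspective,
arXiv:2410.19501.

\item[CD 77] D.S. Coram and P.F. Duvall, Approximate fibrations, {\em Rocky
Mountain J. Math.} {\bf 7} (1977), 275--288.

\item[Du 65] J. Dugundji, Locally equiconnected spaces and absolute
neighborhood retracts, {\em Fund. Math.} {\bf 57} (1965), 187--193.

\item[Fa 99] F.T. Farrell, Fibered representations, an open condition,
{\em Topology Appl.} {\bf 96} (1999).

\item[GL 18] T. Gelander and A. Levit, Local rigidity of uniform lattices,
{\em Comment. Math. Helv.} {\bf 93} (2018), 781--827.

\item[GO 07] R. Geoghegan and P. Ontaneda, Boundaries of cocompact proper
CAT(0) spaces, {\em Topology} {\bf 46} (2007), 129--137.

\item[Re 88] B. Renz, {\em Geometrische Invarianten und
Endlichkeitseigenschaften von Gruppen}, Dissertation, Frankfurt, 1988.

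\item[Sm 57] S. Smale, A Vietoris mapping theorem for homotopy, {\em Proc.
Amer. Math. Soc.} {\bf 8} (1957), 604--610.

\item[We 60] A. Weil, On discrete subgroups of Lie groups, {\em Ann. of Math.}
{\bf 72} (1960), 369--384.

\end{list}

\end{document}
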